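\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\M{\mathfrak{M}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\e{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\As[1]{\textbf{(#1)}}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\Sine{\mathrm{Sine}}
\newcommand\sH{\mathsf{H}}
\newcommand\sZ{\mathsf{Z}}
\newcommand\st{\mathsf{t}}
\newcommand\sT{\mathsf{T}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{\bf Stable limits of a tagged particle \\ in infinite particle systems of jump type \\ and a phase transition for the log-gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

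\begin{document}
\maketitle

\begin{abstract}
We determine the scaling limit of a tagged particle among infinitely many interacting $\alpha$-stable particles in equilibrium. For Gibbs measures of Ruelle's class at any temperature, and for the Ginibre field, the limit is exactly the free $\alpha$-stable process. For the $\Sine_\beta$ field there is a phase transition. The limit is free if $\beta\le2$ or $\beta<1+\alpha$. If $\beta>\max(2,1+\alpha)$, it is slowed down by an explicit factor.
\end{abstract}

\section{Introduction}

This paper concerns the long-time motion of one particle in an infinite system of interacting particles with long jumps. Let $\mu$ be a translation-invariant random point field (RPF) on $\R^d$ with reduced Palm measures $\mu_x$, and let
\[
p(u)=|u|^{-d-\alpha},\qquad 0<\alpha<2 .
\]
Esaki \cite{E} and Esaki and Tanemura \cite{ET} constructed a $\mu$-reversible system in which a particle $x$ of the configuration $\xi$ jumps to $y$ at rate
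\begin{equation}\label{rate}
\tfrac12p(y-x)\{1+r(x,y,\xi)\},\qquad r(x,y,\xi)=\frac{d\mu_y}{d\mu_x}(\xi-\delta_x).
\end{equation}
Because the interaction enters only through Palm measures, the construction covers the logarithmic interactions of random matrix theory. We ask for the scaling limit of a tagged particle $X_t$ in this system.

For reversible systems with square-integrable displacements, this question is answered by the theory of Kipnis and Varadhan \cite{KV,DFGW}. That theory does not apply to stable jumps. Jara \cite{J1,J2} obtained stable limits for tagged particles in exclusion and zero-range processes, whose invariant measures are product measures. Stable limits are also known for a single walk in a frozen random medium \cite{CS,CCKW}. As far as we know, the problem has remained open for Gibbsian interactions, and in particular for logarithmic ones. For Brownian particles, Osada \cite{O13} conjectured that the motion of a tagged particle in a Coulomb system changes with the inverse temperature $\beta$. A limit theorem for Dyson's model at $\beta=2$ was recently proved in \cite{OSu}.

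We show that the answer for \eqref{rate} is governed by the static quantity
\begin{equation}\label{q}
q=E\Big[\frac1{1+\Sigma(0,\xi)}\Big]\in[0,1),\qquad \Sigma(y,\xi)=\sum_{w\in\xi}r(w,y,\xi).
\end{equation}
If a point is added to a sample of $\mu$, then $q$ is the probability that a draw from the posterior distribution finds the added point. Let $Y$ be the free process, with L\'evy measure $p(u)du$. The motion of $X$ always takes place on the scale $t^{1/\alpha}$, and its resolvent lies asymptotically between those of $Y_t$ and $Y_{(1-q)t}$ (Theorem \ref{T1}). If $q=0$, the limit is $Y$. This happens for all pair interactions that are bounded below by $-d\log|x|$ at infinity, with no mixing assumption (Theorem \ref{T2}). For $\Sine_\beta$ both bounds are attained (Theorem \ref{T3}):
\[
L^{-1}(X_{L^\alpha t}-X_0)\Longrightarrow
\begin{cases}
Y_t,&\beta\le2\ \text{ or }\ \beta<1+\alpha,\\
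Y_{(1-q)t}\ \text{ with }0<q<1,&\beta>\max(2,1+\alpha).
\end{cases}
\]
The convergence is that of finite-dimensional distributions. On the critical segment $\beta=1+\alpha$, $1<\alpha<2$, we obtain only the two-sided bound.

The starting point is an idea of \cite{ET}. The first term of \eqref{rate} describes free jumps, and the second describes their time reversals. In \cite[Section 5.2]{ET} this is used to exclude explosion. Here we use the ratio $r$ in a second way: after a long free jump, it is the likelihood that some other particle was the one that jumped. If this likelihood is spread over infinitely many particles, the jumper is lost in the crowd and its jump is permanent. If it is summable and the attraction of the vacancy is strong, the jump is undone at once, and with probability $q$ by the same particle. The proofs turn this picture into two energy inequalities in the sense of Mosco \cite{M}. The renormalization of a stable limit by return jumps also occurs in long-range percolation \cite{CS}, and exchanges of particles were used to bound self-diffusion from below in \cite{Sp,O98}.

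Section 2 fixes the setting, and Section 3 states the results and gives examples. Section 4 proves the theorems. The sufficient conditions that they use are verified in Section 5. The Appendix proves an estimate for $\Sine_\beta$.

\section{Preliminaries}

Let $\M$ be the space of locally finite configurations in $\R^d$. Expectation over $\xi\sim\mu$ is denoted by $E$. We write $\xi^{ab}=\xi-\delta_a+\delta_b$, $\tau_x\xi=\sum_{v\in\xi}\delta_{v-x}$, $\br u=1\vee|u|$, and $B_R=\{|x|\le R\}$. We make the following assumptions.

\medskip\noindent
\As{A} $\mu$ is simple, translation invariant and ergodic, has intensity one, and $E[\xi(B_1)^2]<\infty$.

\noindent
\As{EQ} $\mu_x$ and $\mu_y$ are equivalent for almost all $x,y$.
\medskip

Any other intensity is reduced to one by a dilation, which does not affect our statements because $p$ is homogeneous. We fix a positive translation-invariant version of $r$. By the definition of Palm measures, for $H\ge0$,
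\begin{equation}\label{bal}
E\sum_{a\in\xi}\int H(a,b,\xi)\,r(a,b,\xi)\,db=E\sum_{a\in\xi}\int H(b,a,\xi^{ab})\,db .
\end{equation}
In particular, moving one particle preserves null sets.

A tagged configuration is a pair $(w,\xi)$ with $w\in\xi$. The Campbell measure is $\mu^{[1]}(F)=E\sum_{w\in\xi}F(w,\xi)$. Put $w^{ab}=b$ if $w=a$, and $w^{ab}=w$ otherwise. Let $\nabla_{ab}F(w)=F(w^{ab},\xi^{ab})-F(w,\xi)$. The Dirichlet form of the tagged system \cite[Section 3.1]{ET} is
\begin{equation}\label{form}
\cE(F)=\frac12E\sum_{a\in\xi}\int db\;p(b-a)\sum_{w\in\xi}|\nabla_{ab}F(w)|^2 .
\end{equation}
Only free jumps appear in \eqref{form}; the reversed jumps are accounted for by \eqref{bal}.

Let $\cF\subset L^2(\mu^{[1]})$ be any translation-invariant domain on which $\cE$ is a Dirichlet form. We require $\cF$ to contain all square-integrable functions $\varphi(w)f(\xi-\delta_w)$ of finite energy with $\varphi\in C_0^\infty$ and $f$ local and smooth. The maximal domain is one choice, by \eqref{bal} and Fatou's lemma. The closure used in \cite{ET} is another, and it describes the tagged particle of the infinite system of SDEs studied there. The results do not depend on the choice.

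Let $T_t$ be the semigroup, $\E_{w,\xi}$ the expectation for the associated Markov process, and $X_t$ its tagged position. For $\varphi\in L^2(\R^d)$ put $\varphi_L(w,\xi)=\varphi(w/L)$. Set
\[
(F,G)_L=L^{-d}\mu^{[1]}(FG),\qquad \cE_L=L^{\alpha-d}\cE .
\]
Then $\varphi\mapsto\varphi_L$ is an isometry, whose adjoint we denote by $\Pi_L$. For $\varphi\in C_0^\infty$,
\begin{equation}\label{free}
\cE_L(\varphi_L)=\cE^0(\varphi):=\frac12\iint p(y-x)|\varphi(y)-\varphi(x)|^2dxdy .
\end{equation}
This is the Dirichlet form of $Y$, and we call its generator $-A$. The semigroup $T_t$ is conservative. Indeed, $1-T_t1\ge0$ is translation invariant, and $(\varphi_L^2,1-T_t1)_L\le(\varphi_L,\varphi_L-T_t\varphi_L)_L\le tL^{-\alpha}\cE^0(\varphi)\to0$.

Let $Q$ be the cube of side $\ell$ centred at $0$. Let $b$ be uniform on $Q$ and independent of $\xi$, and put $\omega=\xi+\delta_b$. For $w\in\omega\cap Q$, define $\theta^Q(w,\omega)=P(b=w\mid\omega)$.

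\begin{lemma}\label{post}
Let $\Sigma_Q(b,\xi)=\sum_{w\in\xi\cap Q}r(w,b,\xi)$. Almost surely, for $w\in\xi\cap Q$,
\[
\theta^Q(b,\omega)=\frac1{1+\Sigma_Q(b,\xi)},\qquad \theta^Q(w,\omega)=r(w,b,\xi)\,\theta^Q(b,\omega).
\]
Moreover, $q_\ell:=E[\theta^Q(b,\omega)]=E\sum_w\theta^Q(w,\omega)^2$ tends to $q$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{bal}, $E\sum_{w\in\xi\cap Q}r(w,b,\xi)H(b,w,\omega)=E\sum_{w\in\xi\cap Q}H(w,b,\omega)$. Conditioning both sides on $\omega$ gives the second formula, and summing over $w$ gives the first. The two expressions for $q_\ell$ agree by the definition of $\theta^Q$. The convergence follows from stationarity and bounded convergence.
\end{proof}

We next recall the facts about $\Sine_\beta$, $\beta>0$, that we use. It is the weak limit of the circular ensemble C$\beta$E$_N$, rescaled to intensity one \cite{KS,Na,VV}. It is the unique stationary minimizer \cite{EHL} of an affine free energy \cite{LS}, and is therefore ergodic. By the DLR equations \cite[Theorem 1.1]{DHLM}, the product $\sZ_\xi(z)=\lim_{n}\prod_{v\in\xi,|v|\le n}(1-z/v)$ converges almost surely, and \As{EQ} holds with
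\begin{equation}\label{sine}
r(w,y,\xi)=\Big|\frac{\sZ_\xi(y)}{(y-w)\sZ_\xi'(w)}\Big|^\beta .
\end{equation}
Put $\sH(z)=\log|\sZ_\xi(z)|-\pi\operatorname{Im}z$. The next lemma is proved in the Appendix.

\begin{lemma}\label{gauss}
Let $\operatorname{Im}z_j\ge1$ and $\lambda_j\in\R$ for $1\le j\le n$, with $\sum\lambda_j=0$. Put $V=-\beta^{-1}\sum_{i,j}\lambda_i\lambda_j\log|z_i-\bar z_j|$. For every $\e>0$,
\[
E\exp\Big(\sum_j\lambda_j\sH(z_j)\Big)\le Ce^{(1+\e)V/2},
\]
where $C$ depends only on $\beta,\e,n$ and a bound for $\sum|\lambda_j|$.
\end{lemma}

For $y\in\R$ and $t\ge1$ we use the linear statistic
\[
S_y(t)=S_y(t;\xi)=\sum_{v\in\xi}f_t(v-y)-\pi(t-1),\qquad f_t(u)=\log\frac{|u-it|}{|u-i|}.
\]
It equals $\sH(y+it)-\sH(y+i)$ and has $V=\beta^{-1}\log t+O(1)$. Uniformly in $u$ and $t$,
\begin{equation}\label{ft}
f_t(u)=\log_+\frac t{\br u}+O(1),\quad 0\le f_t(u)\le \frac{Ct^2}{\br u^2},\quad |f_t'(u)|\le C\min\Big(\frac1{\br u},\frac{t^2}{\br u^3}\Big).
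\end{equation}
Taking $t=2$ in Lemma \ref{gauss} shows that $\xi([0,1])$ has all moments. Thus \As{A} holds. Chernoff's bound also gives, for each $\e>0$, some $c>0$ such that
\begin{equation}\label{small}
P(|S_y(t)|>\e\log L)\le CL^{-c}\qquad(1\le t\le L).
\end{equation}
In particular $S_y(t)=o(\log t)$ almost surely along the dyadic numbers $t=2^n$.

\section{Statement of results}

\subsection{Stable limits of the tagged particle}

\begin{definition}
The tagged particle has the \emph{stable limit with constant} $\kappa$ if, for all $t_1,\dots,t_n>0$ and $k_1,\dots,k_n\in\R^d$,
\[
\lim_{L\to\infty}E\sum_{w\in\xi\cap[0,1]^d}\Big|\E_{w,\xi}\big[e^{i\sum_jk_j\cdot(X_{L^\alpha t_j}-w)/L}\big]-E\big[e^{i\sum_jk_j\cdot Y_{\kappa t_j}}\big]\Big|^2=0 .
\]
\end{definition}

Thus the finite-dimensional distributions converge in probability with respect to the initial configuration. We introduce two conditions. The first says that an added particle is delocalized. The second says that a long jump has no immediate return.

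\medskip\noindent
\As{DL} $\Sigma(0,\xi)=\infty$ almost surely; that is, $q=0$.

\noindent
\As{NR} For all $R,\delta>0$,
\[
\lim_{L\to\infty}L^{-2d}E\sum_{a\in\xi\cap B_{RL}}\int_{B_{RL}}\one\Big\{\int_{B_{RL}}r(b,z,\xi^{ab})\,dz>\delta L^{d+\alpha}\Big\}\,db=0 .
\]

\begin{theorem}\label{T1}
Assume \As{A} and \As{EQ}.

\noindent(i) Let $\varphi\in C_0^\infty(\R^d)$ and $s>0$. Put $\mathcal R_L=\int_0^\infty e^{-st}(\varphi_L,T_{L^\alpha t}\varphi_L)_L\,dt$. Then
\[
(\varphi,(s+A)^{-1}\varphi)\le\liminf_{L\to\infty}\mathcal R_L\le\limsup_{L\to\infty}\mathcal R_L\le(\varphi,(s+(1-q)A)^{-1}\varphi).
\]
(ii) If \As{DL} or \As{NR} holds, the tagged particle has the stable limit with constant $1$.
\end{theorem}

The next condition describes a pair interaction. The inverse temperature is included in $\Psi$.

\medskip\noindent
\As{PP} There is a measurable $\Psi:\R^d\setminus\{0\}\to\R$ with $e^{-\Psi(x)}=O(|x|^d)$ as $|x|\to\infty$ and with the following property. For almost every $\xi$ there are positive measurable functions $u$ and $v$ such that $r(w,y,\xi)=e^{\Psi(y-w)}u(y)/v(w)$ for all $w\in\xi$ and almost all $y$.

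\begin{theorem}\label{T2}
Under \As{A}, \As{EQ} and \As{PP}, the tagged particle has the stable limit with constant $1$.
\end{theorem}

\subsection{The phase transition}

\begin{theorem}\label{T3}
Let $\mu=\Sine_\beta$. Then $q>0$ if and only if $\beta>2$.

\noindent(i) If $\beta\le2$ or $\beta<1+\alpha$, the tagged particle has the stable limit with constant $1$.

\noindent(ii) If $\beta>\max(2,1+\alpha)$, it has the stable limit with constant $1-q\in(0,1)$.
\end{theorem}

For $\alpha\le1$ the theorem covers every $\beta>0$, and the transition occurs exactly at $\beta=2$. The constant $1-q$ does not depend on $\alpha$.

\subsection{Examples}

\begin{example}(Gibbs measures)
Let $\Psi$ be a superstable regular potential that is finite off the origin and tends to $0$ at infinity, such as the Lennard-Jones potential. Let $\mu$ be any ergodic translation-invariant tempered Gibbs measure \cite{Ru}, at any positive activity and temperature. Then \As{A}, \As{EQ} and \As{PP} hold, with $u(y)=\exp(-\sum_{z\in\xi}\Psi(y-z))$ and $v(w)=\exp(-\sum_{z\in\xi,z\ne w}\Psi(w-z))$. The limit is free, also when several phases coexist.
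\end{example}

\begin{example}(Ginibre RPF)
This translation-invariant determinantal field is ergodic \cite{So}. By \cite{OS}, \As{EQ} holds, and $d\mu_y/d\mu_w(\eta)$ is a limit of $\prod_{z\in\eta}|y-z|^2/|w-z|^2$ over growing discs, times a factor of the form $c(y)/c(w)$. Hence \As{PP} holds with $\Psi=-2\log|x|$, and the limit is free for every $\alpha$.
\end{example}

\begin{example}(Sine RPFs)
For every $\alpha$, the limit is free for $\beta=1,2$ and is strictly slower for $\beta=4$.
\end{example}

\section{Proofs of Theorems}

\subsection{Reduction to two energy inequalities}

We call a sequence $F_L\in\cF$, $L\to\infty$, \emph{admissible with limit} $f$ if $\|F_L\|_\infty$, $\|F_L\|_L$ and $\cE_L(F_L)$ are bounded and $\Pi_LF_L\to f$ weakly in $L^2(\R^d)$. For $\kappa>0$ consider the following statements.

\medskip\noindent
\As{L$_\kappa$} Every admissible sequence satisfies $\liminf\cE_L(F_L)\ge\kappa\cE^0(f)$.

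\noindent
\As{U$_\kappa$} For $\varphi\in C_0^\infty$ and $\delta>0$ there are $F_L\in\cF$ with $\|F_L-\varphi_L\|_L\to0$ and $\limsup\cE_L(F_L)\le\kappa\cE^0(\varphi)+\delta$.
\medskip

By \eqref{free}, \As{U$_1$} always holds.

\begin{lemma}\label{mosco}
Put $\mathcal R^\kappa=(\varphi,(s+\kappa A)^{-1}\varphi)$. Then \As{U$_\kappa$} implies $\liminf\mathcal R_L\ge\mathcal R^\kappa$, and \As{L$_\kappa$} implies $\limsup\mathcal R_L\le\mathcal R^\kappa$. Together they imply the stable limit with constant $\kappa$.
\end{lemma}

\begin{proof}
We have $\mathcal R_L=\sup_{F\in\cF}\{2(\varphi_L,F)_L-s\|F\|_L^2-\cE_L(F)\}$, and $\mathcal R^\kappa$ is given by the analogous formula. The first claim follows because $C_0^\infty$ is a core of $\cE^0$. The maximizer $F_L$ is a Markov resolvent of $\varphi_L$, so $\|F_L\|_\infty\le\|\varphi\|_\infty/s$. Its norm and energy are bounded as well. Every subsequence therefore has an admissible subsequence. Since $\|F_L\|_L\ge\|\Pi_LF_L\|$, the second claim follows.

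If both statements hold, then $\mathcal R_L\to\mathcal R^\kappa$ for all $s$, so the spectral measures converge. By polarization and density, $(\varphi_L,T_{L^\alpha t}\psi_L)_L\to(\varphi,e^{-\kappa tA}\psi)$ for all $\varphi,\psi\in L^2$. Expanding the square gives
\[
\|T_{L^\alpha t}\varphi_L-(e^{-\kappa tA}\varphi)_L\|_L\to0 .
\]
Let $t_1<\dots<t_n$, and let $\varphi^1,\dots,\varphi^n$ be bounded, with $\varphi^n$ of compact support. By the Markov property and iteration, $\E_{w,\xi}\prod_j\varphi^j(X_{L^\alpha t_j}/L)$ is asymptotic in $\|\cdot\|_L$ to its analogue for $w/L+Y_{\kappa t}$. Since $Y$ is conservative, the condition on the support can be dropped if we integrate only over $|w|\le L$. Now take $\varphi^j(x)=e^{ik_j\cdot x}$ and use translation invariance.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

Throughout this subsection $F_L$ is admissible with limit $f$. Let $\mu^0$ be the non-reduced Palm measure at the origin. We use the ergodic theorem in the following form. A stationary random measure that is a function of $\xi$ and has finite intensity $\lambda$ converges vaguely to $\lambda\,dx$ under rescaling, almost surely and in $L^1$.

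\begin{lemma}\label{avg}
For $\Theta\in L^1(\mu^0)$ and continuous $\varphi$ of compact support,
\[
L^{-d}E\sum_{w\in\xi}\varphi(w/L)F_L(w,\xi)\Theta(\tau_w\xi)\longrightarrow\mu^0(\Theta)\int\varphi f\,dx .
\]
\end{lemma}

\begin{proof}
The left side is $\mu^0(\Theta\bar F_L)$, where $\bar F_L(\omega)=L^{-d}\int\varphi(x/L)F_L(x,\tau_{-x}\omega)dx$. These functions are uniformly bounded, and $\mu^0(\bar F_L)\to\int\varphi f$. It suffices to show that every weak-$*$ limit point $\bar F$ is constant.

Put $G_L(w,\xi)=\bar F_L(\tau_w\xi)$ and $G(w,\xi)=\bar F(\tau_w\xi)$. By the Cauchy--Schwarz inequality and the continuity of $\varphi$, for each $R$,
\[
\int\mu^0(d\xi)\sum_{a\in\xi\cap B_R}\int_{B_R}|\nabla_{ab}G_L(0)|^2db\le C_RL^{-d}\cE(F_L)+o(1)\to0 .
\]
The laws of the configurations seen from the tagged particle before and after the move are absolutely continuous with respect to $\mu^0$. We may therefore pass to the weak-$*$ limit, and $\nabla_{ab}G(w)=0$ almost everywhere.

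Take distinct $w,w'\in\xi$ and put $\zeta=\xi-\delta_w-\delta_{w'}$. Moving $w$ to $b$ and then $w'$ to $b'$ gives $G(w,\xi)=G(b,\zeta+\delta_b+\delta_{b'})$ for almost all $b,b'$. The same holds for $G(w',\xi)$. Thus $G(w,\xi)$ does not depend on $w$. Its value is a translation-invariant function of $\xi$, and hence a constant.
\end{proof}

Let $Q_c=c+Q$. We consider two families of probability vectors $\theta_c(\cdot,\omega)$ on $\omega\cap Q_c$, extended by zero. The first is the translate of the posterior $\theta^Q$. The second is the uniform vector. In both cases, for $b$ uniform on $Q$ and $\omega=\xi+\delta_b$,
\[
\bar q:=E[\theta_0(b,\omega)]=E\sum_w\theta_0(w,\omega)^2 .
\]
Let $g\in C_0^\infty(\R^d\times\R^d)$ have support disjoint from the diagonal. Write $g_L=g(a/L,c/L)$, $\theta(w)=\theta_c(w,\xi+\delta_b)$, and
\[
\mathbb I_L[\,\cdot\,]=L^{-2d}\ell^{-d}\int dc\int_{Q_c}db\;E\sum_{a\in\xi}[\,\cdot\,].
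\]
For large $L$, $g_L\ne0$ implies $a\notin Q_c$.

\begin{lemma}\label{lower}
Suppose that, for every such $g$,
\begin{equation}\label{resample}
\mathbb I_L\Big[g_L\Big\{F_L(b,\xi^{ab})-\sum_{w\in(\xi+\delta_b)\cap Q_c}\theta(w)F_L(w,\xi^{ab})\Big\}\Big]\to0 .
\end{equation}
Then $\liminf\cE_L(F_L)\ge(1-\bar q)\cE^0(f)$.
\end{lemma}

\begin{proof}
For $w\in\xi$ put $J(w)=\one\{w=a\}-\theta(w^{ab})$. Let $I_L=\mathbb I_L[g_L\sum_wJ(w)\nabla_{ab}F_L(w)]$. The Cauchy--Schwarz inequality gives
\[
I_L^2\le2\cE_L(F_L)\;\mathbb I_L\Big[\frac{g_L^2}{p((b-a)/L)}\sum_wJ(w)^2\Big].
\]
The sum $\sum_wJ(w)^2=1-2\theta(b)+\sum_{w\in\xi+\delta_b}\theta(w)^2$ is bounded and does not depend on $a$. Applying the ergodic theorem to the sum over $a$, we see that the last factor tends to $(1-\bar q)\iint g(x,y)^2/p(y-x)\,dxdy$.

The sum $\sum_wJ(w)\nabla_{ab}F_L(w)$ equals the expression in braces in \eqref{resample} plus
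\[
\sum_{w\in\xi\cap Q_c}\theta(w)F_L(w,\xi)-(1-\theta(b))F_L(a,\xi).
\]
In the first term, the ergodic theorem allows us to replace $L^{-d}\sum_ag_L$ by $\int g(x,c/L)dx$, and then by $\int g(x,w/L)dx$. We apply Lemma \ref{avg} with
\[
\Theta(\tau_w\xi)=\ell^{-d}\int dc\int_{Q_c}\theta_c(w,\xi+\delta_b)\,db,
\]
whose Palm mean is $1-\bar q$. In the second term, we apply the ergodic theorem to the integral over $c$. The resulting error is bounded and tends to zero uniformly in $a$, and $L^{-d}\xi(B_{RL})$ is uniformly integrable. Hence
\[
I_L\to(1-\bar q)\iint g(x,y)\{f(y)-f(x)\}\,dxdy .
\]
Optimizing over $g$ proves the lemma.
\end{proof}

\begin{lemma}\label{noreturn}
Under \As{NR}, condition \eqref{resample} holds for the uniform vectors.
\end{lemma}

\begin{proof}
Let $\nu_L$ be the measure $\mathbb I_L[\one\{(a/L,c/L)\in\operatorname{supp}g\}\sum_{w\in\xi\cap Q_c}\cdot\,]$. By \As{A} its mass is bounded. More precisely, for an event $N$ depending only on $(\tau_c\xi,w-c)$,
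\begin{equation}\label{tight}
\nu_L(N)\le C\Big\|\sum_{w\in\xi\cap Q}\one_N(\xi,w)\Big\|_{L^2(\mu)} .
\end{equation}
Put $\zeta=\xi-\delta_a-\delta_w$ and $\Phi(u,v)=F_L(u,\zeta+\delta_u+\delta_v)$. Since $F_L$ is bounded, it suffices to show that $\Phi(b,w)-\Phi(w,b)\to0$ in $\nu_L$-measure.

Let $\Gamma(b,\xi)=\sum_{a'\in\xi}\int p(b'-a')|\nabla_{a'b'}F_L(b)|^2db'$, so that $\mu^{[1]}(\Gamma)=2\cE(F_L)$. Let $\Lambda(b,\xi)=\int_{B_{RL}}r(b,z,\xi)dz$ with $R$ large. By \eqref{bal},
\[
L^{-2d}E\sum_{a\in\xi\cap B_{RL}}\int db\;\big(\Gamma\one\{\Lambda\le\delta L^{d+\alpha}\}\big)(b,\xi^{ab})\le2\delta\,\cE_L(F_L).
\]
Together with \As{NR} and \eqref{tight}, this shows that $\Gamma(b,\xi^{ab})\to0$ in $\nu_L$-measure. Adjoin independent uniform points $b',w'$ of $Q_c$. Since $p$ is bounded below on $Q-Q$, in measure
\begin{equation}\label{moves}
\Phi(b,w)-\Phi(b',w)\to0,\qquad\Phi(b,w)-\Phi(b,w')\to0 .
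\end{equation}

Let $\tilde\nu_L$ be obtained from $\nu_L$ by keeping $(c,a,\zeta,b)$ and replacing $w$ by a uniform point of $Q_c$. By \eqref{bal},
\[
\frac{d\tilde\nu_L}{d\nu_L}=\ell^{-d}\int_{Q_c}r(w,z,\zeta+\delta_a+\delta_w)\,dz .
\]
This is a fixed positive finite function of the configuration seen from $c$. By \eqref{tight} and its analogue for $\tilde\nu_L$, the density and its reciprocal are tight under both measures. Thus convergence in measure is the same for $\nu_L$ and $\tilde\nu_L$.

Under $\tilde\nu_L$ the points $b,w,b',w'$ are exchangeable given $(c,a,\zeta)$. Hence \eqref{moves} gives $\Phi(b,w)-\Phi(b',w')\to0$, and likewise $\Phi(w,b)-\Phi(b',w')\to0$. Subtracting proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take the posterior vectors and put $\omega=\xi+\delta_b$. The sum over $a$ in \eqref{resample} runs over $\omega\setminus Q_c$, and $\xi^{ab}=\omega-\delta_a$. Conditioning on $\omega$ shows that \eqref{resample} vanishes identically. Lemmas \ref{lower} and \ref{post} give \As{L$_{1-q}$} when $\ell\to\infty$. With \As{U$_1$} and Lemma \ref{mosco}, this proves (i), and (ii) under \As{DL}.

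Under \As{NR}, take the uniform vectors. Then $\bar q=E[1/(1+\xi(Q))]\to0$ as $\ell\to\infty$. Lemmas \ref{lower} and \ref{noreturn} give \As{L$_1$}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Theorem \ref{T1}(ii) with Lemma \ref{pair} below.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The assertion about $q$ follows from Lemmas \ref{high} and \ref{low} below. Part (i) follows from Theorem \ref{T1}(ii) and Lemmas \ref{high} and \ref{nr}. Since \As{L$_{1-q}$} has been proved, part (ii) reduces to \As{U$_{1-q}$}. We assume $\beta>\max(2,1+\alpha)$ and correct $\varphi_L$ on configurations that contain an excess particle and a distant vacancy.

Write $I_k=[k,k+1)$. The scales $s,t$ are dyadic numbers $1,2,4,\dots$. We fix a small $\e>0$. Constants in $O(\e)$ depend only on $\beta$; other constants may depend on everything except $L$.

\medskip\noindent\emph{Step 1: the test function.}
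Fix $K>0$ and $h\in C_0^\infty(\R^2)$ with support disjoint from the diagonal. Fix also a $[0,1]$-valued function $\st(u,\xi)$ that vanishes for $u\notin(0,1)$ and is a Lipschitz function of $u$ and of finitely many linear statistics with test functions in $C_0^\infty$. Let $\mathsf v(u)=\min(1,(1-u)_+)$. For $j,x\in\Z$, set
\begin{align*}
\chi_j^+&=\mathsf v\Big(\max_{t\le L}\{|S_j(t)-\log t|-\e\log t\}-K\Big),\\
\chi_x^-&=\mathsf v\Big(\max_{t\le L}|S_x(t)+\log t|-\e\log L\Big).
\end{align*}
Let $\chi_j^\infty$ be $\chi_j^+$ with the supremum taken over all $t$. With $h_\pm$ the positive and negative parts of $h$, put
\[
A^\pm_{jx}=h_\pm(x/L,j/L)\chi_j^+\chi_x^-,\qquad U_j=\max_xA^+_{jx}-\max_xA^-_{jx},
\]
\[
\st_j(w,\xi)=\st(w-j,\tau_j\xi),\qquad G(w,\xi)=\sum_j\st_j(w,\xi)U_j(\xi).
\]
We only consider the $O(L^2)$ pairs with $(x/L,j/L)\in\operatorname{supp}h$. They satisfy $cL\le|x-j|\le CL$.

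We check that $G\in\cF$. Let $\phi\in C_0^\infty$ and let $f$ be smooth with $|f|+|f'|\le C\br v^{-2}$. The $L^2$ norm and the square root of the energy of $\phi(w)\sum_{v\in\xi,v\ne w}f(v)$ are bounded by a constant times $\sup_v\br v^{3/2}(|f|+|f'|)$. Truncating $f$ shows that this function belongs to $\cF$. The function $G$ is a Lipschitz function, vanishing at the origin, of finitely many such functions and of functions $\phi(w)$. Hence $G\in\cF$.

Let $e_y(a,b)=1\wedge\max_{t\le L}|f_t(b-y)-f_t(a-y)|$. Then $|\nabla_{ab}A^\pm_{jx}|\le C(e_j+e_x)$. Put $D=\br{a-y}$. By \eqref{ft}, $e_y\le C|b-a|\min(D^{-1},L^2D^{-3})$ if $|b-a|\le D/2$, and in all cases $e_y\le CL^2/(D\wedge\br{b-y})^2$. Therefore
\[
\pi_y(k,k'):=\sup_{a\in I_k}\int_{I_{k'}}p(b-a)e_y(a,b)^2db
\]
satisfies $\sum_{k'}\pi_y(k,k')\le C\br{k-y}^{-\alpha}\min(1,L/\br{k-y})$. In particular
\begin{equation}\label{pi}
\pi_y(k,k')\le C\br{k-k'}^{-1-\alpha},\qquad\sum_{k,k'}\pi_y(k,k')\le CL^{(1-\alpha)_+}\log L .
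\end{equation}

\medskip\noindent\emph{Step 2: the probability of passing both tests.}
Put $D_y(k)=\br{k-y}\wedge L$ and
\[
m^+=L\min\Big(1,\frac{D_j(k')}{D_j(k)}\Big),\qquad m^-=L\min\Big(1,\frac{D_x(k)}{D_x(k')}\Big),\qquad m=m^+m^- .
\]
Let $\mathsf B$ be the event that $\chi_j^+\chi_x^-$ is nonzero at $\xi$, or at $\xi^{ab}$ for some $a\in\xi\cap I_k$ and $b\in I_{k'}$. We claim that, for large $L$,
\begin{equation}\label{B}
P(\chi_j^+\chi_x^-\ne0)\le L^{-\beta+O(\e)},\qquad P(\mathsf B)\le L^{O(\e)}m^{-\beta/2}.
\end{equation}
Let $t_*$ be the largest scale not exceeding $L$. If $\chi_j^+(\xi^{ab})\ne0$, then \eqref{ft} gives, for $t\le L$,
\[
S_j(t;\xi)=\log t-\log_+\frac t{D_j(k')}+\log_+\frac t{D_j(k)}+O(\e)\log L .
\]
If $D_j(k')<D_j(k)$, let $s\le t$ be the dyadic roundings down of these two numbers. Otherwise let $s=t=1$. In both cases
\[
W^+:=S_j(s)+S_j(t_*)-S_j(t)\ge\log m^+-O(\e)\log L
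\]
at the configuration $\xi$. In the same way, $\chi_x^-(\xi^{ab})\ne0$ forces $-W^-\ge\log m^--O(\e)\log L$ for the analogous statistic $W^-$ at $x$.

In the quadratic form $V$ of Lemma \ref{gauss}, cross terms between disjoint ranges of scales are $O(1)$. Cross terms between $j$ and $x$ are also $O(1)$, because $|x-j|\asymp L$. Thus $W^+-W^-$ has $V=\beta^{-1}\log m+O(1)$. Chernoff's bound with exponent $\beta$ gives the probability $L^{O(\e)}m^{-\beta/2}$. The same argument for $S_j(t_*)-S_x(t_*)$ proves the first bound in \eqref{B}. The second follows because $m\le L^2$.

Particle numbers in unit intervals have all moments. By H\"older's inequality, we may therefore insert a bounded number of such factors in these estimates at the cost of changing $O(\e)$. We do so below without comment.

\medskip\noindent\emph{Step 3: indirect jumps.}
Call the pair $(j,x)$ \emph{direct} for a jump from $I_k$ to $I_{k'}$ if $|k'-j|\le\sqrt L$ and $|k-x|\le\sqrt L$. We show that there is $c_0=c_0(\alpha,\beta)>0$ such that, for each $(j,x)$,
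\begin{equation}\label{indirect}
\sum_{(k,k')\text{ not direct}}(\pi_j+\pi_x)(k,k')\,m^{-\beta/2}\le CL^{-1-\alpha-c_0}.
\end{equation}
Consider the two inequalities $4D_j(k')\le D_j(k)$ and $4D_x(k)\le D_x(k')$.

If neither holds, then $m\asymp L^2$. By \eqref{pi}, the contribution is at most $CL^{-\beta+(1-\alpha)_+}\log L$.

If only the first holds, group the terms according to $\br{k'-j}\asymp s$ and $|k-j|\asymp t$, with $s\le t\wedge L$. Then $|k-k'|\asymp t$ and $m\asymp L^2s/(t\wedge L)$. The contribution is at most
\[
CL^{-\beta}\sum_{s,t}s^{1-\beta/2}t^{-\alpha}(t\wedge L)^{\beta/2}\le C(L^{-\beta}+L^{-\alpha-\beta/2})\log L .
\]
The case where only the second holds is symmetric.

If both hold, then $|k-k'|\ge3\max(|k'-j|,|k-x|)$, and so $|k-k'|\ge\frac35|x-j|$. It follows that $m\asymp\br{k'-j}\br{k-x}$. One of these two factors exceeds $\sqrt L$, so the contribution is at most $CL^{-1-\alpha-(\beta-2)/4}$.

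Since $\beta>\max(2,1+\alpha)$, these bounds prove \eqref{indirect}.

For a function $H(a,b,w,\xi)$, put $\|H\|_*^2=\frac12L^{\alpha-1}E\sum_a\int db\,p(b-a)\sum_w|H|^2$. Thus $\cE_L(F)=\|\nabla F\|_*^2$. We have
\[
\nabla_{ab}G(w)=\sum_j\st_j(w^{ab},\xi^{ab})\nabla_{ab}U_j+\sum_jU_j(\xi)\nabla_{ab}\st_j(w).
\]
For each $w$, at most one $j$ contributes to the first sum and at most two to the second. By \eqref{B}, $P(\max_{x,\pm}A^\pm_{jx}\ne0)\le L^{1-\beta+O(\e)}$, and there are $O(L)$ values of $j$. Hence $\|G\|_L\to0$. Moreover
\[
\sum_a\int db\;p(b-a)\sum_w|\nabla_{ab}\st_j(w)|^2\le C(1+\xi(I_j))\sum_{a\in\xi}\br{a-j}^{-1-\alpha},
\]
and the right side has all moments. The second sum therefore has squared norm at most $L^{1+\alpha-\beta+O(\e)}$, which tends to zero.

Let $U_j^{ab}$ be $U_j(\xi^{ab})$ with both maxima restricted to direct pairs; an empty maximum is zero. Then
\[
|\nabla_{ab}U_j-U_j^{ab}|\le\sum_\pm\Big\{\max_{x\text{ not direct}}|\nabla_{ab}A_{jx}^\pm|+2\max_xA^\pm_{jx}(\xi)\,\one\{\text{some }(j,x)\text{ is direct}\}\Big\}.
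\]
Note that $\sum_w\st_j(w^{ab},\xi^{ab})^2\le1+\xi(I_j)$. In the first term we bound the squared maximum by the sum of squares. By \eqref{B} and \eqref{indirect}, it contributes at most $L^{-c_0+O(\e)}$ to the squared norm. The second term requires $|b-j|\le\sqrt L+1$ and $|a-b|\ge cL/2$, so it contributes at most $L^{3/2-\beta+O(\e)}$. For small $\e$ we may therefore replace $\nabla_{ab}U_j$ by $U_j^{ab}$.

\medskip\noindent\emph{Step 4: direct jumps.}
Only jumps with $(a/L,b/L)$ in a fixed compact set off the diagonal remain. Their total weight in $\|\cdot\|_*^2$ is bounded. For direct pairs and large $L$, $\st_j(w^{ab},\xi^{ab})=\st_j(w^{ab},\xi+\delta_b)$.

Let $t$ be the dyadic rounding of $\br{j-b}$. Suppose that $\chi_j^\infty(\xi+\delta_b)\ne0$, or that $|j-b|\le\sqrt L+1$ and $\chi_j^+(\xi^{ab})\ne0$. Then $S_j(t;\xi)\ge(1-\e)\log t-C$. By Lemma \ref{gauss}, this event has probability at most
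\begin{equation}\label{dom}
C\br{j-b}^{-\beta/2+O(\e)},
\end{equation}
which is summable in $j$. By dominated convergence it is enough to consider bounded $|j-b|$.

For such $j$, we have $\chi_j^+(\xi^{ab})-\chi_j^\infty(\xi+\delta_b)\to0$ in probability, uniformly in $a$. Indeed, large scales do not affect either test, because $S_j(t;\xi)=o(\log t)$. At a fixed scale, removing $a$ changes $S_j(t)$ by $O(L^{-2})$.

For $a\in I_k$ and $t\le L$ we also have $S_k(t;\xi^{ab})=S_k(t;\xi)-\log t+O(1)$. By \eqref{small}, $\chi_k^-(\xi^{ab})=1$ with probability tending to one. On this event, the maximum of $h_\pm(x/L,j/L)\chi_x^-(\xi^{ab})$ over direct pairs is $h_\pm(a/L,b/L)+O(L^{-1/2})$.

Put $\sT(w,\omega)=\sum_j\st_j(w,\omega)\chi_j^\infty(\omega)$. We have shown that
\[
\|\nabla_{ab}G(w)-h(a/L,b/L)\,\sT(w^{ab},\xi+\delta_b)\|_*\to0 .
\]
By \eqref{dom}, $\sum_w\sT(w,\xi+\delta_b)^2$ has a moment of order greater than one, and its term $w=a$ is negligible. Its law is periodic in $b$. We expand the square and apply the ergodic theorem to the sum over $a$. This gives
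\begin{equation}\label{limit}
\lim_{L\to\infty}\cE_L(\varphi_L+G)=\frac12\iint p(v-u)\,\big\|(\varphi(v)-\varphi(u))\one\{w=b\}+h(u,v)\sT\big\|_\sharp^2\,dudv,
\end{equation}
where $\|H\|_\sharp^2=E\int_0^1db\sum_{w\in\xi+\delta_b}|H(b,w,\xi+\delta_b)|^2$.

\medskip\noindent\emph{Step 5: choice of $K$, $\st$ and $h$.}
By Lemma \ref{low} and \eqref{sine},
\[
\theta(w,\omega)=|\sZ_\omega'(w)|^{-\beta}\Big/\sum_{v\in\omega}|\sZ_\omega'(v)|^{-\beta}
\]
is well defined for $\omega=\xi+\delta_b$. It takes the value $1/(1+\Sigma(b,\xi))$ at $w=b$, and $r(w,b,\xi)/(1+\Sigma(b,\xi))$ at $w\in\xi$. So it is translation invariant and is the $\ell^1$-limit of the vectors in Lemma \ref{post}. Therefore
\[
\|\one\{w=b\}-\theta\|_\sharp^2=1-2q+q=1-q .
\]
As $K\to\infty$, $\chi_j^\infty(\xi+\delta_b)\uparrow1$ almost surely. Thus $\theta(w,\omega)\chi^\infty_{\lfloor w\rfloor}(\omega)\to\theta$ in $\|\cdot\|_\sharp$. For fixed $K$, the image of the measure $E\int_0^1db\sum_j\sum_{w\in\omega\cap I_j}\chi_j^\infty(\omega)$ under $(w-j,\tau_j\omega)$ is finite, by \eqref{dom}. In its $L^2$ space, $\theta$ can be approximated by functions $\st$ as in Step 1. Hence $\sT$ can be made arbitrarily close to $\theta$.

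Finally, let $h(u,v)$ approximate $\varphi(u)-\varphi(v)$ in $L^2(p(v-u)\,dudv)$. The right side of \eqref{limit} then approaches $(1-q)\cE^0(\varphi)$. This proves \As{U$_{1-q}$} and the theorem. \qed

\section{Sufficient conditions for assumptions}

\subsection{Condition (DL) for pair interactions}

\begin{lemma}\label{pair}
\As{A}, \As{EQ} and \As{PP} imply \As{DL}.
\end{lemma}

\begin{proof}
Put $\mathsf k(w,y)=e^{-\Psi(y-w)}r(w,y,\xi)=u(y)/v(w)$. Let $\mathcal G$ be the set of $z$ for which some $w\in\xi$ satisfies $|w-z|\le K$ and $\mathsf k(w,z)\ge1/K$. This is a stationary random set. Given $\e>0$, choose $K$ so that its density exceeds $1-\e$. Almost surely, $|B_R\setminus\mathcal G|\le\e|B_R|$ for large $R$.

For all $y\in B_R$ outside a set of measure at most $2\e|B_R|$, the set $\{z\in B_R:u(z)\le u(y)\}$ has measure at least $2\e|B_R|$. At least half of this amount lies in $\mathcal G$. Each such $z$ provides a particle $w$ with $\mathsf k(w,y)\ge\mathsf k(w,z)\ge1/K$. A given particle is provided by a set of $z$ of measure at most $|B_K|$. Hence
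\[
Z_R(y):=\sum_{w\in\xi,\,|w-y|\le3R}\mathsf k(w,y)\ge\frac{\e|B_R|}{K|B_K|}.
\]
The law of $Z_R(y)$ does not depend on $y$. So $\liminf_RP(Z_R(0)\ge cR^d)\ge1-2\e$ for some $c>0$.

On $\{\Sigma(0,\xi)<\infty\}$, dominated convergence gives
\[
Z_R(0)\le O(1)+C\sum_{|w|\le3R}|w|^dr(w,0,\xi)=o(R^d).
\]
This event therefore has probability at most $2\e$, and $\e$ is arbitrary.
\end{proof}

\subsection{Condition (DL) for $\Sine_\beta$}

We use the following theorem of Killip and Nenciu \cite{KN}. Let $(\zeta_w)$ be the points of C$\beta$E$_N$, indexed by $w\in[-N/2,N/2)$ through $\zeta_w=e^{2\pi iw/N}$. Let $g_w$ be independent Gamma$(\beta/2)$ variables and put $m_w=g_w/\sum_vg_v$. Then the Verblunsky coefficients $\alpha_j$ of $\sum_wm_w\delta_{\zeta_w}$ are independent and rotation invariant, with $|\alpha_j|^2\sim\mathrm{Beta}(1,\beta(N-j-1)/2)$ for $j<N-1$. The exponential Brownian integral below also lies behind the limit point--limit circle transition of the $\Sine_\beta$ operator at $\beta=2$ \cite{VV}.

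\begin{lemma}\label{high}
If $\beta\le2$, then $\Sine_\beta$ satisfies \As{DL}.
\end{lemma}

\begin{proof}
Since $\theta^Q$ is a conditional probability,
\[
q_\ell=\sup_TE\Big[2T(b,\omega)-\sum_{w\in\omega\cap Q}T(w,\omega)^2\Big],
\]
where $T$ may be restricted to bounded continuous local functions. The same formula holds for the corresponding quantity $q_\ell^N$ of C$\beta$E$_N$. For fixed $T$ the expectations converge, because the fields converge weakly and all have intensity one. Thus $q\le q_\ell\le\liminf_Nq^N_\ell$.

Let $l_w$ be the Lagrange basis polynomials of the points $\zeta_w$. For C$\beta$E$_N$ we have $r(w,0,\xi)=|l_w(1)|^\beta$. Put $\Sigma^N_n=\sum_{|w|\le n}|l_w(1)|^\beta$. By rotation invariance, $q_\ell^N\le E[1/(1+\Sigma_n^N)]+2n/\ell$. It therefore suffices to show that $\Sigma^N_{R^2}\to\infty$ in probability, when first $N\to\infty$ and then $R\to\infty$.

Let $\phi_k$ be the orthonormal polynomials of $\sum_wm_w\delta_{\zeta_w}$. With $n=\lfloor N(1-1/R)\rfloor$, put
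\[
f=\sum_{k\le n}\overline{\phi_k(1)}\phi_k,\qquad \mathcal K=f(1)=\sum_wm_w|f(\zeta_w)|^2 .
\]
Fix an integer $M\ge6/\beta$. Let $\chi(z)=(k_0^{-1}\sum_{j<k_0}z^j)^M$ with $k_0=\lfloor N/(RM)\rfloor$. Then $\chi(1)=1$, $|\chi(\zeta_w)|\le\min(1,RM/|w|)^M$, and $\deg(f\chi)<N$. Lagrange interpolation gives $\mathcal K=\sum_wf(\zeta_w)\chi(\zeta_w)l_w(1)$. By the Cauchy--Schwarz inequality,
\[
\frac{\mathcal K}{\sum_vg_v}\le\sum_w\frac{|\chi(\zeta_w)|^2|l_w(1)|^2}{g_w}=Z_1+Z_2,
\]
where $Z_1$ collects the terms with $|w|\le R^2$.

A change of variables gives $E\sum_{w\in I}|l_w(1)|^\beta=|I|$ for every interval $I$. Also $|l|^{\beta/2}\le1+|l|^\beta$ and $E[g_w^{-\beta/4}]<\infty$. Hence
\[
E[Z_2^{\beta/4}]\le C\int_{R^2}^\infty(R/v)^{M\beta/2}dv\le C/R .
\]
Since $\beta\le2$, we have $Z_1^{\beta/2}\le\sum_{|w|\le R^2}|l_w(1)|^\beta g_w^{-\beta/2}$. Moreover $P(g_w^{-\beta/2}>u)\le C/u$. Truncate these variables at $R^4$ and apply Markov's inequality conditionally on the points. This gives
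\[
P\big(Z_1^{\beta/2}>(\log R)^2\Sigma^N_{R^2}\big)\le C/\log R .
\]

By the Szeg\H o recursion, $|\phi_k(1)|^2=\prod_{j<k}|1-\gamma_j|^2/(1-|\gamma_j|^2)$, where $(\gamma_j)$ has the same law as $(\alpha_j)$. The logarithm of the $j$th factor has mean $2/(\beta(N-j-1))$ and variance asymptotic to $4/(\beta(N-j))$. Put $k=N(1-e^{-t})$. The invariance principle for independent summands yields, with a Brownian motion $W$,
\[
\frac{\mathcal K}N\Longrightarrow\int_0^{\log R}\exp\Big\{\Big(\frac2\beta-1\Big)t+\frac2{\sqrt\beta}W_t\Big\}dt .
\]
The drift is nonnegative. By Brownian scaling, the integral exceeds $\exp((\log R)^{1/4})$ with probability tending to one as $R\to\infty$. Since $\sum_vg_v\sim\beta N/2$, we conclude that $\Sigma^N_{R^2}\to\infty$.
\end{proof}

\begin{lemma}\label{low}
If $\beta>2$, then $\Sigma(0,\xi)<\infty$ almost surely under $\Sine_\beta$.
\end{lemma}

\begin{proof}
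Let $t\ge4$ be dyadic. Moving a particle from $[0,1]$ to $\{t\le|w|<2t\}$ lowers $S_0(t)$ by $\log t+O(1)$. By \eqref{bal}, Lemma \ref{gauss} and H\"older's inequality,
\begin{align*}
&E\int_0^1dy\sum_{w\in\xi,\,t\le|w|<2t}r(w,y,\xi)\,\one\{|S_0(t)|\le\e\log t\}\\
&\qquad\le2t\,E\big[\xi([0,1]);\,S_0(t)\ge(1-\e)\log t-C\big]\le Ct^{1-\beta/2+O(\e)} .
\end{align*}
For small $\e$ this is summable in $t$. Almost surely, the indicator equals one for all large $t$. So $\Sigma(y,\xi)<\infty$ for almost all $y\in[0,1]$, and stationarity finishes the proof.
\end{proof}

\subsection{Condition (NR) for $\Sine_\beta$}

\begin{lemma}\label{nr}
If $2\le\beta<1+\alpha$, then $\Sine_\beta$ satisfies \As{NR}.
\end{lemma}

\begin{proof}
Let $a\in\xi\cap I_k$ and $|a|,|b|\le RL$. By \eqref{sine},
\[
r(b,z,\xi^{ab})=\Big|\frac{(b-a)\sZ_\xi(z)}{(z-a)\sZ_\xi(b)}\Big|^\beta .
\]
The function $\sZ_\xi(z)/(z-a)$ is a limit of polynomials with real zeros. Its modulus therefore increases when the real number $z$ is replaced by $z+i$. Summing over dyadic $s\le CL$, we get
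\[
\int_{B_{RL}}r(b,z,\xi^{ab})\,dz\le CL^\beta\max_se^{\beta(\sH(k+is)-\sH(b))}\sum_ss^{-\beta}W_s,
\]
where
\[
W_s=\int_{s\le\br{z-k}<2s}e^{\beta(\sH(z+i)-\sH(k+is))}dz .
\]
Lemma \ref{gauss} gives $E[W_s]\le Cs^{1+(1+\e)\beta/2}$. Since $\beta\ge2$, the sum over $s$ has mean at most $L^{O(\e)}$. The difference $\sH(k+is)-\sH(b+i)$ has $V=O(\log L)$, so it exceeds $\e\log L$ with probability $O(L^{-c})$. The law of $\sH(b+i)-\sH(b)$ does not depend on $b$.

Hence the integral is at most $L^{\beta+O(\e)}$ with probability tending to one, uniformly in $k$ and $b$. For small $\e$ this is $o(L^{1+\alpha})$. The Cauchy--Schwarz inequality handles the sum over $a\in\xi\cap I_k$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{gauss}. The martingale comparison with a Gaussian field is taken from Chhaibi and Najnudel \cite{CN}. We use two results on C$\beta$E$_N$. Put $P_N(z)=\prod_w(1-\bar\zeta_wz)$.

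First, let $\alpha_j$, $j\ge0$, be independent and rotation invariant, with $|\alpha_j|^2\sim\mathrm{Beta}(1,\beta(j+1)/2)$. Let $\eta$ be an independent uniform point of the unit circle. Define
\[
\Phi_0^*=1,\quad b_0=z,\qquad\Phi^*_{k+1}=\Phi_k^*\,(1-\alpha_kb_k),\qquad b_{k+1}=z\,\frac{b_k-\bar\alpha_k}{1-\alpha_kb_k}.
\]
Then $P_N$ has the law of $\Phi^*_{N-1}(1-\eta b_{N-1})$ \cite{KN,KS}.

Second, let $g$ be real analytic on the circle with mean zero. Then $E\exp\sum_wg(\zeta_w)\to\exp(\frac2\beta\sum_{k\ge1}k|\hat g_k|^2)$ as $N\to\infty$ \cite{Jo,La}.

Let $u_1,\dots,u_n$ lie in the open unit disc. By the mean value property, $\sum_j\lambda_j\log|\Phi^*_{N-1}(u_j)|$ is the conditional expectation of $\sum_j\lambda_j\log|P_{N'}(u_j)|$ given $\alpha_0,\dots,\alpha_{N-2}$, for every $N'\ge N$. Jensen's inequality and $N'\to\infty$ give
\begin{equation}\label{jensen}
E\exp\sum_j\lambda_j\log|\Phi^*_{N-1}(u_j)|\le\exp\Big(-\frac1{2\beta}\sum_{i,j}\lambda_i\lambda_j\log|1-u_i\bar u_j|\Big).
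\end{equation}

We next bound the factor $1-\eta b_{N-1}(u)$ when $\delta=1-|u|^2\ge1/N$. Put $d_k=1-|b_k(u)|^2$ and $\rho_k=|1-\alpha_kb_k(u)|^2/(1-|\alpha_k|^2)$. The recursion reads $d_{k+1}=\delta+(1-\delta)d_k/\rho_k$. Therefore
\[
d_{N-1}\ge\sum_{N/2\le k<N}\delta(1-\delta)^{N-1-k}\prod_{j=k}^{N-2}\rho_j^{-1}.
\]
The weights in this sum have total mass at least $c>0$. Fix a positive integer $m$. By rotation invariance, $E[\rho_j^m\mid\alpha_0,\dots,\alpha_{j-1}]\le1+C_m/N$ for $j\ge N/2$ and large $N$. Convexity of $x\mapsto x^{-m}$ gives $E[d_{N-1}^{-m}]\le C_m$. Since $d_{N-1}/2\le|1-\eta b_{N-1}|\le2$, all positive and negative moments of this factor are bounded. By H\"older's inequality, \eqref{jensen} holds for $P_N$, with the exponent on the right multiplied by $1+\e$ and with an additional constant factor.

Take $u_j=e^{2\pi iz_j/N}$. Since $\sum\lambda_j=0$, the exponent in \eqref{jensen} tends to $V/2$. Moreover,
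\[
\sum_j\lambda_j\log|P_N(u_j)|=\sum_w\sum_j\lambda_j\log\Big|\sin\frac{\pi(z_j-w)}N\Big|-\pi\sum_j\lambda_j\operatorname{Im}z_j .
\]
Suppose first that $\sum\lambda_j\operatorname{Re}z_j=0$. By Taylor's formula, the inner sum is $O(\br w^{-2})$ uniformly in $N$. It converges locally uniformly to $\sum_j\lambda_j\log|z_j-w|$. The left side therefore converges in law to $\sum_j\lambda_j\sH(z_j)$, and Fatou's lemma gives the bound.

In general, apply this case to $\sum_j\lambda_j\{\sH(z_j)-\sH(\operatorname{Re}z_j+it)\}$ and let $t\to\infty$. The quadratic forms tend to $V$. It remains to see that $\partial_y\sH(y+it)\to0$ almost surely, locally uniformly in $y$. We have $|\partial_y^2\sH(y+it)|\le\sum_v((y-v)^2+t^2)^{-1}\to0$. At $y=0$, the derivative is
\[
-\sum_v\frac1v\cdot\frac{v^2}{v^2+t^2},
\]
which tends to zero by Abel summation, because $\sum_v1/v$ converges as a principal value. Another application of Fatou's lemma completes the proof. \qed

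\begin{thebibliography}{99}
\bibitem{CN} R. Chhaibi and J. Najnudel, On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$, $(\gamma\le1)$, arXiv:1904.00578.
\bibitem{CCKW} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang, Homogenization of symmetric stable-like processes in stationary ergodic media, SIAM J. Math. Anal. 53 (2021).
\bibitem{CS} N. Crawford and A. Sly, Simple random walk on long-range percolation clusters II: scaling limits, Ann. Probab. 41 (2013).
\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments, J. Stat. Phys. 55 (1989).
\bibitem{DHLM} D. Dereudre, A. Hardy, T. Lebl\'e and M. Ma\"ida, DLR equations and rigidity for the Sine-beta process, Comm. Pure Appl. Math. 74 (2021), 172--222.
\bibitem{EHL} M. Erbar, M. Huesmann and T. Lebl\'e, The one-dimensional log-gas free energy has a unique minimizer, Comm. Pure Appl. Math. 74 (2021), 615--675.
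\bibitem{E} S. Esaki, Infinite particle systems of long range jumps with long range interactions, Tohoku Math. J. 71 (2019).
\bibitem{ET} S. Esaki and H. Tanemura, Stochastic differential equations for infinite particle systems of jump type with long range interactions, arXiv preprint (2018).
\bibitem{J1} M. Jara, Nonequilibrium scaling limit for a tagged particle in the simple exclusion process with long jumps, Comm. Pure Appl. Math. 62 (2009).
\bibitem{J2} M. Jara, Hydrodynamic limit of particle systems with long jumps, arXiv:0805.1326.
\bibitem{Jo} K. Johansson, On Szeg\H o's asymptotic formula for Toeplitz determinants and generalizations, Bull. Sci. Math. 112 (1988).
\bibitem{KN} R. Killip and I. Nenciu, Matrix models for circular ensembles, Int. Math. Res. Not. (2004).
\bibitem{KS} R. Killip and M. Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles, Duke Math. J. 146 (2009).
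\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, Comm. Math. Phys. 104 (1986).
\bibitem{La} G. Lambert, Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications, Electron. J. Probab. 26 (2021).
\bibitem{LS} T. Lebl\'e and S. Serfaty, Large deviation principle for empirical fields of Log and Riesz gases, Invent. Math. 210 (2017).
\bibitem{M} U. Mosco, Composite media and asymptotic Dirichlet forms, J. Funct. Anal. 123 (1994).
\bibitem{Na} F. Nakano, Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble, J. Stat. Phys. 156 (2014).
\bibitem{O98} H. Osada, Positivity of the self-diffusion matrix of interacting Brownian particles with hard core, Probab. Theory Related Fields 112 (1998), 53--90.
\bibitem{O13} H. Osada, Stochastic Coulomb systems in infinite dimensions, abstract of a talk (2013), in Japanese; see also arXiv:1405.6123.
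\bibitem{OS} H. Osada and T. Shirai, Absolute continuity and singularity of Palm measures of the Ginibre point process, Probab. Theory Related Fields 165 (2016).
\bibitem{OSu} H. Osada and K. Suzuki, The singular Gaussian scaling limit for a tagged particle in the infinite-dimensional Dyson model at $\beta=2$, arXiv:2611.08365.
\bibitem{Ru} D. Ruelle, Superstable interactions in classical statistical mechanics, Comm. Math. Phys. 18 (1970).
\bibitem{So} A. Soshnikov, Determinantal random point fields, Russian Math. Surveys 55 (2000).
\bibitem{Sp} H. Spohn, Tracer diffusion in lattice gases, J. Stat. Phys. 59 (1990).
\bibitem{VV} B. Valk\'o and B. Vir\'ag, The $\Sine_\beta$ operator, Invent. Math. 209 (2017).
\end{thebibliography}

\end{document}
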